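\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Global Strong Solutions and Large Time Behavior of the Compressible
Navier-Stokes Equations with Density-Dependent Viscosities and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the barotropic compressible Navier-Stokes equations in two and three dimensions with vacuum at infinity. Both viscosity coefficients are general functions of the density, and the shear viscosity is positive at vacuum. We prove that a unique global strong solution exists if the gas is initially dilute enough. The mass, the kinetic energy and the Dirichlet norm of the velocity may be large, the density may have compact support, and no symmetry or compatibility condition is imposed. In particular, regular data of small energy generate global solutions. The velocity gradient of these solutions never belongs to $L^1(0,\infty;L^\infty)$, so the usual way of handling a variable viscosity is not available. Instead, we determine the exact constant in the decay of the pressure and combine it with a logarithmic singular integral inequality with explicit leading constant. This shows that the viscosities approach their vacuum values fast enough to compensate for the possible loss of regularity of the density.
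\end{abstract}

Keywords: compressible Navier-Stokes equations; density-dependent viscosity; global strong solutions; large time behavior; vacuum.

\section{Introduction}

A viscous barotropic gas in $\R^N$, $N=2,3$, with density $\rho\ge0$ and velocity $u$ obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv\bS(\rho,\nabla u).
\end{cases}
\end{equation}
The viscous stress and the pressure are given by
\begin{equation}\label{laws}
\bS(\rho,\xi)=\mu(\rho)(\xi+\xi^{\top})+\lambda(\rho)(\tr\xi)I,
\qquad P(\rho)=R(\rho)\rho^\gamma,\quad\gamma\ge1 .
\end{equation}
Our only assumptions on the constitutive functions are
\begin{equation}\label{coef}
\mu,\lambda,R\in C^1([0,\infty))\cap C^\infty((0,\infty)),\quad
\mu(0)>0,\quad 2\mu(0)+N\lambda(0)\ge0,\quad R(0)>0 .
\end{equation}
Thus isentropic and isothermal pressures are included, with or without virial corrections. Viscosities as in \eqref{coef} are those which kinetic theory gives at a fixed temperature: they have a limit at zero density, with corrections at finite density \cite{CC}. We look for solutions vanishing at infinity, in the weak sense given by the class \eqref{class} below, with
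\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=\rho_0u_0(x).
\end{equation}

For constant viscosities the theory is well developed. Global solutions near a non-vacuum equilibrium were constructed by Matsumura-Nishida \cite{MN} and Hoff \cite{H95}, and large weak solutions by Lions \cite{L2} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. In the presence of vacuum, local strong solutions are due to Cho-Choe-Kim \cite{CCK}, and global classical solutions of small energy in $\R^3$ to Huang-Li-Xin \cite{HLX}. Li-Xin \cite{LX} solved the two-dimensional problem with vacuum at infinity. Their idea was that the pressure of a gas of finite mass decays at a definite rate, and that this decay can be played against the growth of other quantities, in their case the spreading of the mass. Wu-Zhong \cite{WZ} later obtained the rate $t^{-1}$ for $\|P\|_{L^\infty}$ in $\R^3$. Recent work gives scaling invariant smallness conditions \cite{Wen,WW,LS,XZ} and treats heat-conducting flows in the plane \cite{FSW}.

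Much less is known when the viscosities vary. If only $\lambda$ depends on $\rho$, the effective viscous flux $(2\mu+\lambda)\dv u-P$ still solves a Poisson equation with source $\dv(\rho\dot u)$, where $\dot u$ is the acceleration. This structure underlies the large solutions of Vaigant-Kazhikhov \cite{VK} and Huang-Li \cite{HL}; see also \cite{LeiS}. Viscosities which vanish at vacuum lead to a different, degenerate system; see for instance \cite{VY,XZhu}. For a non-constant and non-degenerate shear viscosity, the Poisson equation is lost. Local solutions with vacuum are studied in \cite{ZZ}, and global solutions away from vacuum in \cite{Zo}. A small energy theorem of Shen, Xu and Zhang in bounded domains is reported in the introduction of \cite{LeiS}. For \emph{incompressible} inhomogeneous fluids, small global strong solutions with variable viscosity and vacuum were obtained by Huang-Wang \cite{HW} and Zhang \cite{Zh} in bounded domains, and by He-Li-L\"u \cite{HLL} in $\R^3$. These three proofs keep $\nabla\mu(\rho)$ bounded by showing that
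\begin{equation}\label{lip}
\int_0^\infty\|\nabla u\|_{L^\infty}dt<\infty .
\end{equation}

This leaves the question whether the compressible Cauchy problem with vacuum at infinity has global strong solutions for small data when $\mu$ is non-constant and non-degenerate. As far as we know, it has been open in both dimensions, however small and smooth the data. The obstacle is that a finite mass of gas expands without bound, so \eqref{lip} is false. Making the data smaller slows the expansion down but does not reduce the total deformation. In this paper we answer the question affirmatively for all laws satisfying \eqref{coef}.

We use the following notation. Integrals without a domain are over $\R^N$, $B_1$ is the unit ball, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We put
\[
\mu_0=\mu(0),\quad\lambda_0=\lambda(0),\quad\nu=2\mu_0+\lambda_0>0,\qquad
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
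\]
The space $D^1$ consists of all $\varphi\in H^1_{\rm loc}$ with $\nabla\varphi\in L^2$ and, if $N=3$, $\varphi\in L^6$. We write $(\nabla u)_{ij}=\partial_ju^i$ and $\dot f=D_tf=f_t+u\cdot\nabla f$. The $L^\infty$-norm of a matrix field is always formed with the operator norm.

\begin{definition}
A strong solution of \eqref{ns} is a distributional solution for which every term in \eqref{ns} is a locally integrable function.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $N\in\{2,3\}$, $q\in(N,6)$ and $M\ge1$, and assume \eqref{laws}--\eqref{coef}. There is $\varepsilon>0$, depending only on $N,q,M,\gamma$ and the functions $\mu,\lambda,R$, with the following property. Let
\begin{equation}\label{d0}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\quad\rho_0\not\equiv0,\quad
u_0\in D^1,\quad\sqrt{\rho_0}u_0\in L^2,
\end{equation}
\begin{equation}\label{d1}
\|\rho_0\|_{L^1}+\|\sqrt{\rho_0}u_0\|_{L^2}+\|\nabla u_0\|_{L^2}\le M .
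\end{equation}
Suppose that $\rho_0\le\bar\rho$ for some $\bar\rho\in(0,\varepsilon]$, that
\begin{equation}\label{d2}
\|\nabla\rho_0\|_{L^q}\le\exp(\bar\rho^{-1/3}),
\end{equation}
and, if $N=2$, that
\begin{equation}\label{d3}
\|\rho_0\|_{L^1}^{-1}+\|\langle x\rangle\rho_0\|_{L^1}\le\bar\rho^{-M}.
\end{equation}
Then \eqref{ns}, \eqref{ic} has a unique global strong solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\le\rho\in C(\R^N\times[0,T])\cap L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\rho u\in C([0,T];L^2_{\rm loc}),\quad u\in L^\infty(0,T;H^1_{\rm loc}),\quad u(t)\in D^1\ \text{for a.e. }t,\\
\sqrt\rho u,\ \nabla u\in L^\infty(0,T;L^2),\\
\nabla u\in L^2(0,T;H^1)\cap L^1(0,T;W^{1,q}),\quad\sqrt t\,\nabla u\in L^2(0,T;W^{1,q}).
\end{cases}
\end{equation}
It satisfies $\rho\le2\bar\rho$. Let $\ell(t)=1$ if $\gamma>1$ and $\ell(t)=\log(e+t)$ if $\gamma=1$. Then, for a.e.\ $t\ge1$,
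\begin{equation}\label{decay}
\|P(t)\|_{L^s}\le Ct^{-1+1/(\gamma s)}\quad(1\le s\le\infty),\qquad
\|\nabla u(t)\|_{L^2}^2\le C\ell(t)\,t^{-1},
\end{equation}
where $C$ depends on the same quantities as $\varepsilon$. Moreover,
\begin{equation}\label{sharp}
\int_0^\infty\|\nu\dv u-P\|_{L^\infty}dt<\infty,\qquad
\lim_{t\to\infty}t\|P(t)\|_{L^\infty}=\frac\nu\gamma .
\end{equation}
\end{theorem}

\begin{remark}
Only the amplitude of the density has to be small. The right-hand sides of \eqref{d2} and \eqref{d3} tend to infinity as $\bar\rho\to0$. For example, fix any $u_0\in H^1$ and any nonnegative $\phi\in C_c^1$ with $\phi\not\equiv0$. For small $\theta>0$ the theorem applies to $\rho_0=\theta\phi$, and also to $\rho_0=\theta^N\phi(\theta x)$, whose mass is arbitrary.
\end{remark}

\begin{remark}
By \eqref{sharp}, $\int_0^\infty\|\dv u\|_{L^\infty}dt=\infty$. Hence \eqref{lip} fails for every one of these solutions.
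\end{remark}

Theorem \ref{th1} contains a small energy result. We measure the energy by
\[
C_0=\int(\rho_0|u_0|^2+\rho_0^\gamma)\,dx .
\]

\begin{theorem}\label{th2}
Let $N,q,M,\mu,\lambda,P$ be as in Theorem \ref{th1}. Suppose that the data satisfy \eqref{d0} and
\[
\|\rho_0\|_{L^1}+\|\nabla\rho_0\|_{L^q}+\|\nabla u_0\|_{L^2}\le M,
\qquad\|\langle x\rangle\rho_0\|_{L^1}\le M\ \text{ if }N=2 .
\]
There is $\varepsilon'>0$, depending only on $N,q,M,\gamma,\mu,\lambda,R$, such that if $C_0\le\varepsilon'$, then all conclusions of Theorem \ref{th1} hold with $\bar\rho=\|\rho_0\|_{L^\infty}$.
\end{theorem}

\begin{remark}
As in the incompressible results \cite{HW,Zh,HLL}, the threshold depends on a bound for first derivatives, here $\|\nabla\rho_0\|_{L^q}$. For constant viscosities no such dependence is needed, and the density may have large oscillations \cite{HLX,LX}. Our theorems do not cover densities so large that $\mu(\rho)$ varies by an amount of order one.
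\end{remark}

Let us describe the proof. We follow the principle of \cite{LX} that global existence should come from the decay of the pressure. The new difficulty is that the competing quantity is a norm of the density for which we have no polynomial bound in time. We split
\[
\nabla u=V+W+Z .
\]
Here $V=\nu^{-1}\nabla^2\Delta^{-1}P$ is produced by the pressure, $W$ by the inertia $\rho\dot u$, and $Z$ by the deviation of the viscosities from $\mu_0,\lambda_0$. Suppose that $W$ and $Z$ are small in $L^1(0,\infty;L^\infty)$. Then the density is bounded, up to a factor close to one, by the solution $r(t)$ of $r'=-rp/\nu$, where $p=P(r)$.

The field $W$ is estimated with Hoff's material derivative estimates \cite{H95} and with the time weights, the moment bound and the interpolation of \cite{LX}. We arrange these so that no derivative of $\rho$ appears.

The field $Z$ is a singular integral of a function of size $\rho|\nabla u|$, so its supremum does depend on the regularity of $\rho$. If $\Lambda$ is the logarithm of a H\"older norm of $\rho$, inequalities of Beale-Kato-Majda type \cite{BKM} give, to leading order,
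\[
\|V\|_{L^\infty}\le Cp\Lambda,\qquad\|Z\|_{L^\infty}\le Crp\Lambda^2,\qquad
\Lambda'\le\kappa\frac p\nu\Lambda .
\]
Thus $\Lambda$ grows at most like $r^{-\kappa}$. Since $p\,dt=-\nu\,dr/r$, the resulting bound for $Z$ is integrable in time exactly when $\kappa<1/2$. No smallness assumption affects $\kappa$, so it has to be computed. Because the pressure is nonnegative, only one sign of the kernel of $\nabla^2\Delta^{-1}$ counts, and $\kappa$ can be any number larger than
\[
c_2=\frac1\pi\approx0.318,\qquad c_3=\frac2{3\sqrt3}\approx0.385 .
\]
Both numbers are below $1/2$, and the estimates close. It matters that we use a H\"older norm: the same argument with $\|\nabla\rho\|_{L^q}$ gives $c_N/(1-N/q)$, which is too large for $N=3$ and $q\le6$. Explicit constants in such logarithmic bounds have been used for the two-dimensional Euler equations, to find the maximal rate of double exponential growth \cite{Zl}. Uniqueness is proved in Lagrangian coordinates, following \cite{H06,DM}.

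Section \ref{s2} contains the tools. The estimates that are uniform in time are derived in Section \ref{s3}, and the Sobolev bounds on finite time intervals in Section \ref{s4}. The two theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

From now on $\alpha=1-N/q\in(0,1)$, so that $[f]_\alpha\le C\|\nabla f\|_{L^q}$. By \eqref{coef} we have $\mu_0+\lambda_0\ge0$, and for $\varphi\in H^1$,
\[
\int\bS(0,\nabla\varphi):\nabla\varphi\,dx
=\mu_0\|\nabla\varphi\|_{L^2}^2+(\mu_0+\lambda_0)\|\dv\varphi\|_{L^2}^2 .
\]
We can therefore fix $\rho_*\in(0,1)$ so small that, for $0<s\le\rho_*$ and all matrices $\xi$,
\begin{equation}\label{star}
\begin{gathered}
\tfrac12R(0)\le R(s)\le2R(0),\qquad0<sP'(s)\le2\gamma P(s),\\
\mu(s)\,\xi:\xi+(\mu+\lambda)(s)(\tr\xi)^2\ge\tfrac12\mu_0\,\xi:\xi,
\end{gathered}
\end{equation}
and that, for every measurable $\rho$ with values in $[0,\rho_*]$ and every $\varphi\in H^1$,
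\begin{equation}\label{korn}
\int\bS(\rho,\nabla\varphi):\nabla\varphi\,dx\ge\frac{\mu_0}2\|\nabla\varphi\|_{L^2}^2 .
\end{equation}

Our solutions will be limits of smooth solutions with a small positive density $\tilde\rho$ at infinity. Hence we need local existence only in the absence of vacuum.

\begin{lemma}\label{local}
Let $\tilde\rho>0$ and $\rho_0,u_0\in C_c^\infty$, with $\rho_0\ge0$ and $\tilde\rho+\max\rho_0<\rho_*$. Then \eqref{ns} with data $(\rho_0+\tilde\rho,u_0)$ has a unique maximal solution with $(\rho-\tilde\rho,u)\in C^\infty([0,T^*);H^j)$ for all $j$ and $0<\rho<\rho_*$. If $T^*<\infty$ and the values of $\rho$ stay in a compact subset of $(0,\rho_*)$, then
\begin{equation}\label{blow}
\sup_{t<T^*}\|\nabla\rho\|_{L^q}+\int_0^{T^*}t\|\nabla u\|_{L^\infty}^2dt=\infty .
\end{equation}
\end{lemma}

\begin{proof}
The classical theory of symmetric hyperbolic-parabolic systems \cite{VH,Ka} gives a unique smooth local solution. Its existence time is bounded below in terms of the $H^3$-norm of $(\rho-\tilde\rho,u)$ at the initial time and a compact subset of $(0,\rho_*)$ containing the initial values of $\rho$. So it suffices to bound $E=\|(\rho-\tilde\rho,u)\|_{H^3}^2$ when $\rho$ stays in such a set and \eqref{blow} fails.

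Write the momentum equation as
\[
u_t+u\cdot\nabla u-\dv\Big(\frac\mu\rho\nabla u\Big)-\nabla\Big(\frac{\mu+\lambda}\rho\dv u\Big)=\mathcal R,
\]
where the components of $\mathcal R$ are sums of terms $\partial a(\rho)$ and $\partial a(\rho)\,\partial u$ with smooth functions $a$. Let $s=2q/(q-2)$ and $1\le j\le3$. By the usual commutator and product inequalities, the $L^2$-norms of
\[
[\nabla^j,u]\nabla\rho,\qquad[\nabla^j,u]\nabla u,\qquad[\nabla^j,a(\rho)]\nabla u,\qquad
\nabla^{j-1}(\nabla a(\rho)\otimes\nabla u)
\]
are at most
\[
C\|\nabla u\|_{L^\infty}E^{1/2}+C\|\nabla\rho\|_{L^q}\|\nabla^ju\|_{L^s}
\le C\|\nabla u\|_{L^\infty}E^{1/2}+CE^{\alpha/2}\|\nabla u\|_{H^3}^{1-\alpha}.
\]
We perform the $H^3$ energy estimate, integrating by parts once in the viscous terms and in the derivatives of $\mathcal R$. By \eqref{star} and Young's inequality,
$E'+c\|\nabla u\|_{H^3}^2\le C(1+\|\nabla u\|_{L^\infty}^2)E$. Gronwall's inequality on $(T^*/2,T^*)$ bounds $E$.
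\end{proof}

By an operator of order zero we mean a Fourier multiplier $\mathcal T$ whose symbol is homogeneous of degree zero and smooth away from the origin. It has the form $\mathcal Tf=cf+{\rm p.v.}\,K*f$, where $K$ is homogeneous of degree $-N$, smooth away from the origin, and of mean zero on spheres. We recall the Calder\'on-Zygmund and Schauder estimates, valid for $f\in L^2$ (see \cite{St,BCD}):
\begin{equation}\label{cz}
\|\mathcal Tf\|_{L^s}\le C(s)\|f\|_{L^s}\quad(1<s<\infty),\qquad[\mathcal Tf]_\alpha\le C[f]_\alpha .
\end{equation}
In the next lemma, the value of the first constant in \eqref{log2} is essential.

\begin{lemma}\label{loglem}
Let $f\in L^2\cap L^\infty$ with $[f]_\alpha<\infty$, let $0<a<b$, and put
\[
\mathcal N(f)=\|f\|_{L^\infty}+a^\alpha[f]_\alpha+b^{-N/2}\|f\|_{L^2}.
\]
Every operator $\mathcal T$ of order zero satisfies
\begin{equation}\label{log1}
\|\mathcal Tf\|_{L^\infty}\le C\|f\|_{L^\infty}\log\frac ba+C\mathcal N(f).
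\end{equation}
If $f$ is real-valued and $\osc f=\sup f-\inf f$, then
\begin{equation}\label{log2}
\|\nabla^2\Delta^{-1}f\|_{L^\infty}\le c_N\,(\osc f)\log\frac ba+C\mathcal N(f),
\qquad c_2=\frac1\pi,\quad c_3=\frac2{3\sqrt3}.
\end{equation}
The constants do not depend on $a$ and $b$.
\end{lemma}

\begin{proof}
Split ${\rm p.v.}\int K(y)f(x-y)dy$ at $|y|=a$ and $|y|=b$. On $|y|<a$ we may subtract $f(x)$, which gives the bound $Ca^\alpha[f]_\alpha$. On $|y|>b$ the Cauchy-Schwarz inequality gives $Cb^{-N/2}\|f\|_{L^2}$. The annulus contributes at most $C\|f\|_{L^\infty}\log(b/a)$. This proves \eqref{log1}.

The matrix $\nabla^2\Delta^{-1}f$ is symmetric. To bound its operator norm it suffices to bound $|(\zeta\cdot\nabla)^2\Delta^{-1}f|$ for unit vectors $\zeta$. The kernel of this operator is
\[
K(y)=\frac{1-N(\zeta\cdot y/|y|)^2}{|S^{N-1}|\,|y|^N}.
\]
On the annulus replace $f$ by $f-\inf f$, which takes values in $[0,\osc f]$. The integral then lies between $-(\osc f)\int_{a<|y|<b}K_-\,dy$ and $(\osc f)\int_{a<|y|<b}K_+\,dy$. Since $K$ has mean zero, the integrals of $K_+$ and $K_-$ are both equal to $c_N\log(b/a)$, where $c_N$ is the average of $(N\omega_1^2-1)_+$ over $\omega\in S^{N-1}$. Finally,
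\[
c_2=\frac1{2\pi}\int_0^{2\pi}(\cos2\theta)_+\,d\theta=\frac1\pi,\qquad
c_3=\int_{1/\sqrt3}^1(3s^2-1)\,ds=\frac2{3\sqrt3}.\qedhere
\]
\end{proof}

In the plane, the Sobolev inequality is replaced by the following variant of \cite[Lemma 2.4]{LX}.

\begin{lemma}\label{weight}
Let $N=2$ and $\Theta\ge1$. Suppose that $0\le n\le1$, $\int n\,dx\ge\Theta^{-1}$ and $\int n\langle x\rangle dx\le\Theta$. Then for $\varphi\in D^1$, with average $\varphi_{B_1}$ over $B_1$,
\[
|\varphi_{B_1}|+\|n^{1/6}\varphi\|_{L^6}\le C\Theta^2\big(\|\sqrt n\varphi\|_{L^2}+\|\nabla\varphi\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Put $\psi=\varphi-\varphi_{B_1}$ and let $2\le s<\infty$. The Poincar\'e-Sobolev inequality on successive dyadic balls gives $\int_{|x|<2^j}|\psi|^sdx\le C(s)4^j(1+j)^s\|\nabla\varphi\|_{L^2}^s$. Hence $\int|\psi|^s\langle x\rangle^{-3}dx\le C(s)\|\nabla\varphi\|_{L^2}^s$, and
\[
\int n|\psi|^sdx\le\Big(\int n\langle x\rangle dx\Big)^{3/4}\Big(\int|\psi|^{4s}\langle x\rangle^{-3}dx\Big)^{1/4}
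\le C(s)\Theta\|\nabla\varphi\|_{L^2}^s .
\]
We insert the cases $s=2$ and $s=6$ into
\[
|\varphi_{B_1}|\le\Theta^{1/2}\big(\|\sqrt n\varphi\|_{L^2}+\|\sqrt n\psi\|_{L^2}\big),\qquad
\|n^{1/6}\varphi\|_{L^6}\le\Theta^{1/6}|\varphi_{B_1}|+\|n^{1/6}\psi\|_{L^6}.\qedhere
\]
\end{proof}

The last lemma of this section is used both for the approximation of the data and for uniqueness.

\begin{lemma}\label{dense}
Let $0\le n\in L^\infty$, $\varphi\in D^1$ and $\sqrt n\varphi\in L^2$. There are $\varphi_j\in C_c^\infty$ with $\nabla\varphi_j\to\nabla\varphi$ and $\sqrt n\varphi_j\to\sqrt n\varphi$ in $L^2$.
\end{lemma}

\begin{proof}
By mollification, it suffices to find compactly supported approximations in $H^1$. If $N=3$, multiply $\varphi$ by a standard cut-off $\chi_j=\chi(\cdot/j)$ and use $\|\varphi\nabla\chi_j\|_{L^2}\le C\|\varphi\|_{L^6(|x|>j)}$. If $N=2$, first truncate the components of $\varphi$ to make it bounded. Then multiply by $\chi_j=\min\{1,(2-\log|x|/\log j)_+\}$, for which $\|\nabla\chi_j\|_{L^2}^2=2\pi/\log j\to0$.
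\end{proof}

\section{A priori estimates (I): lower order estimates}\label{s3}

In this section and the next, $(\rho,u)$ is a solution on $[0,T]$ given by Lemma \ref{local}, with data $(\rho_0+\tilde\rho,u_0)$. We assume that
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\bar\rho\le\rho_*/4,\qquad\tilde\rho\|u_0\|_{L^2}^2\le1,\\
\text{\eqref{d1}, \eqref{d2} and, if $N=2$, \eqref{d3} hold with doubled right-hand sides.}
\end{gathered}
\end{equation}
Constants $c,C$ depend only on $N,q,M,\gamma,\mu,\lambda,R$. Constants $C_T$ may also depend on $\bar\rho$ and, in a nondecreasing way, on $T$. No constant depends on $\tilde\rho$.

Define $r=r(t)$ and $p=p(t)$ by
\begin{equation}\label{ode}
r'=-\frac{rp}\nu,\qquad p=P(r),\qquad r(0)=\bar\rho .
\end{equation}
Since $(r^{-\gamma})'=\gamma R(r)/\nu$, we have
\begin{equation}\label{rsize}
c(\bar\rho^{-\gamma}+t)\le r^{-\gamma}\le C(\bar\rho^{-\gamma}+t),\qquad
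cr^\gamma\le p\le Cr^\gamma\le\frac C{1+t}.
\end{equation}

Let $Q=P(\rho)-P(\tilde\rho)$, $L=\mu_0\Delta+(\mu_0+\lambda_0)\nabla\dv$ and $\bS_1=\bS(\rho,\nabla u)-\bS(0,\nabla u)$. The momentum equation reads $Lu=\nabla Q+\rho\dot u-\dv\bS_1$. We set
\begin{equation}\label{split}
V=\nu^{-1}\nabla^2\Delta^{-1}Q,\qquad Z=-\nabla L^{-1}\dv\bS_1,\qquad W=\nabla u-V-Z .
\end{equation}
Since $L\nabla=\nu\nabla\Delta$, it follows that
\begin{equation}\label{W}
\nabla W=\nabla^2L^{-1}(\rho\dot u),\qquad\tr V=Q/\nu .
\end{equation}
The operators $\nabla^2\Delta^{-1}$, $\nabla L^{-1}\dv$ and $\nabla^2L^{-1}$ are of order zero. Finally, with $k=2M+4\gamma$ and $\delta=1/(600\gamma)$, put
\[
h=\|W\|_{L^\infty}+\|Z\|_{L^\infty},\qquad Y=r^{-k-1}+\frac{[\rho]_\alpha}r,\qquad\Lambda=\log Y .
\]
Then $\Lambda\ge\log(1/r)\ge1$, and \eqref{data} gives
\begin{equation}\label{L0}
\Lambda(0)\le C\bar\rho^{-1/3}.
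\end{equation}

The goal of this section is the following statement.

\begin{proposition}\label{prop}
There is $\varepsilon>0$, depending only on $N,q,M,\gamma,\mu,\lambda,R$, and for each $\bar\rho\in(0,\varepsilon]$ there is a positive nonincreasing function $\omega(T)$, such that the following holds. If $\tilde\rho\le\omega(T)$ and
\begin{equation}\label{boot}
\int_0^Th\,dt\le2\delta,\qquad\sup_{[0,T]}\bar\rho\|\nabla u\|_{L^2}^2\le2,\qquad
\sup_{[0,T]}r^{2/5}\Lambda\le2,
\end{equation}
then
\begin{equation}\label{boot2}
\int_0^Th\,dt\le\delta,\qquad\sup_{[0,T]}\bar\rho\|\nabla u\|_{L^2}^2\le1,\qquad
\sup_{[0,T]}r^{2/5}\Lambda\le1 .
\end{equation}
\end{proposition}

It is proved after four lemmas. In all of them we assume \eqref{boot}, $\bar\rho\le\varepsilon$ and $\tilde\rho\le\omega(T)$, and we decrease $\varepsilon$ and $\omega(T)$ finitely many times. The first lemma gives the decay of the pressure with an almost exact constant.

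\begin{lemma}\label{ldens}
On $[0,T]$,
\begin{equation}\label{dens}
\rho\le2r,\qquad P(\rho)\le1.03\,p,\qquad\|Q\|_{L^\infty}\le Cp,\qquad
\|Q\|_{L^2}^2\le Cr^{2\gamma-1}.
\end{equation}
Moreover $\rho=n+\tilde\rho\sigma$, where $n\ge0$ and $\sigma$ solve the continuity equation with initial values $\rho_0$ and $1$, and
\begin{equation}\label{sigma}
C_T^{-1}\le\sigma\le C_T .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\omega(T)$ so that $\tilde\rho\le\delta r(T)$ and $TP(\tilde\rho)\le\nu\delta$. By \eqref{W},
\begin{equation}\label{flux}
|\dv u-P(\rho)/\nu|\le h_1(t):=3h+P(\tilde\rho)/\nu,\qquad\int_0^Th_1\,dt\le7\delta .
\end{equation}
Along a particle path let $y=\rho\exp(-\delta-\int_0^th_1d\tau)$. Then $y\le\rho$ and $y(0)\le\bar\rho$. As $P$ is increasing on $(0,\rho_*]$,
\[
y'\le-yP(\rho)/\nu\le-yP(y)/\nu .
\]
Comparison with \eqref{ode} gives $y\le r$, so $\rho\le e^{8\delta}r\le2r$. By \eqref{star}, $P(\rho)\le e^{16\gamma\delta}p\le1.03\,p$. Since $P(\tilde\rho)\le p$, this also bounds $\|Q\|_{L^\infty}$.

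The decomposition of $\rho$ holds by linearity. We now know that $\int_0^T\|\dv u\|_{L^\infty}dt\le C_T$, which gives \eqref{sigma}. From $D_t(\sigma-1)=-\sigma\dv u$ we get
\[
\frac d{dt}\|\sigma-1\|_{L^2}\le\tfrac12\|\dv u\|_{L^\infty}\|\sigma-1\|_{L^2}+C_T\|\nabla u\|_{L^2},
\]
so $\|\sigma-1\|_{L^2}\le C_T$ by \eqref{boot}. Since $n\le2r$ and $\int n\,dx=\int\rho_0\,dx\le2M$,
\[
\|\rho-\tilde\rho\|_{L^2}\le(4Mr)^{1/2}+C_T\tilde\rho\le Cr^{1/2}
\]
if $\omega(T)$ is small. The last bound in \eqref{dens} follows from $|Q|\le Cr^{\gamma-1}|\rho-\tilde\rho|$.
\end{proof}

In particular,
\begin{equation}\label{S1}
|\bS_1|\le Cr|\nabla u|,\qquad
\int_0^t\|Q\|_{L^2}^2d\tau\le C\int_0^tr^{2\gamma-1}d\tau\le C\ell(t).
\end{equation}
For $\gamma>1$ the second inequality is the time-independent space-time bound for the pressure on which \cite{LX} rests. As in that paper, it leads to decay of the velocity gradient and the acceleration. Put
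\[
A=\|\nabla u\|_{L^2}^2+r^{2\gamma-1},\qquad B=\|\sqrt\rho\dot u\|_{L^2}^2,\qquad
G=\Big(\frac A{1+t}+B+t\|\nabla\dot u\|_{L^2}^2\Big)^{1/2}.
\]
We will use the following fact, obtained by summing over dyadic intervals. If $g\ge0$, then
\begin{equation}\label{dyad}
\int_0^tg\,d\tau\le C\ell(t)\ \text{ for all }t\le T
\quad\Longrightarrow\quad\int_0^T(1+t)^{-\eta}g\,dt\le C(\eta)\ \text{ for all }\eta>0 .
\end{equation}

\begin{lemma}\label{lhoff}
For $t\in[0,T]$,
\begin{equation}\label{hoff}
\|\sqrt\rho u\|_{L^2}^2+(1+t)A+\int_0^t(1+\tau)G^2d\tau\le C\ell(t).
\end{equation}
In particular $A\le C$. Moreover, for $0\le\beta<1/2$,
\begin{equation}\label{Gint}
\int_0^Tr^{1/4}(1+t^{-\beta})G\,dt\le C(\beta)\bar\rho^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bT=\bS(\rho,\nabla u)-QI$, so that $\rho\dot u=\dv\bT$. Multiplying by $u$ and using \eqref{korn}, we obtain
\[
\frac d{dt}\|\sqrt\rho u\|_{L^2}^2+\frac{\mu_0}2\|\nabla u\|_{L^2}^2\le C\|Q\|_{L^2}^2 .
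\]
By \eqref{S1}, \eqref{rsize} and \eqref{dyad},
\begin{equation}\label{energy}
\|\sqrt\rho u\|_{L^2}^2+\int_0^tA\,d\tau\le C\ell(t),\qquad\int_0^TrA\,dt\le C .
\end{equation}

For $s=2,3,4$, \eqref{cz} and \eqref{S1} give $\|Z\|_{L^s}\le C\bar\rho\|\nabla u\|_{L^s}$. For small $\varepsilon$ this term can be absorbed. Together with \eqref{W} and \eqref{dens}, we obtain
\begin{equation}\label{ell}
\|\nabla u\|_{L^s}^s\le C\|W\|_{L^s}^s+Cp^{s-2}A,\qquad
\|W\|_{L^2}^2\le CA,\qquad\|\nabla W\|_{L^2}^2\le CrB .
\end{equation}
The Gagliardo-Nirenberg inequality then yields
\[
\begin{aligned}
&\|W\|_{L^3}^3\le CA(rB)^{1/2},&&\|W\|_{L^4}^4\le CrAB&&\text{if }N=2,\\
&\|W\|_{L^3}^3\le C(rAB)^{3/4},&&\|W\|_{L^4}^4\le CA^{1/2}(rB)^{3/2}&&\text{if }N=3 .
\end{aligned}
\]
By \eqref{boot} we have $rA\le C$, so $r^3A^3\le CrA^2$. Hence, in both dimensions and for any $\eta>0$,
\begin{equation}\label{L34}
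\|\nabla u\|_{L^3}^3\le\eta B+C(\eta)rA^2+CpA,\qquad
\|\nabla u\|_{L^4}^4\le C(rA+B)B+Cp^2A .
\end{equation}

Next we use the identity $B=-\int\bT:\nabla\dot u\,dx$ and the relations
\begin{equation}\label{mat}
\begin{gathered}
\nabla\dot u=D_t\nabla u+(\nabla u)^2,\qquad
\int\dot g\,dx=\frac d{dt}\int g\,dx-\int g\dv u\,dx,\\
|D_t\mu(\rho)|+|D_t\lambda(\rho)|\le C|\nabla u|,\qquad|\dot Q|\le Cp|\nabla u| .
\end{gathered}
\end{equation}
The last two follow from $\dot\rho=-\rho\dv u$ and involve no spatial derivative of $\rho$. Since the bilinear form $\bS(\rho,\xi):\xi'$ is symmetric, we find
\[
\frac d{dt}\int\Big(\frac12\bS(\rho,\nabla u):\nabla u-Q\dv u\Big)dx+B
\le C\|\nabla u\|_{L^3}^3+CpA .
\]
Let $\mathcal A$ be the integral on the left plus $C_1r^{2\gamma-1}$. By \eqref{korn} and \eqref{dens}, we can fix $C_1$ so that $cA\le\mathcal A\le CA$. Since $r$ decreases and $(1+t)p\le C$, \eqref{L34} gives
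\[
\big((1+t)\mathcal A\big)'+\tfrac12(1+t)B\le CrA\,(1+t)\mathcal A+CA .
\]
Gronwall's inequality, \eqref{energy} and \eqref{dyad} now show that
\begin{equation}\label{first}
(1+t)A+\int_0^t(1+\tau)B\,d\tau\le C\ell(t),\qquad\int_0^TB\,dt\le C .
\end{equation}

Following Hoff \cite{H95}, we apply $\partial_t+\dv(u\,\cdot)$ to each component of $\rho\dot u=\dv\bT$. This gives
\[
\rho D_t\dot u=\dv\big(\dot\bT+\bT\dv u-\bT(\nabla u)^\top\big).
\]
By \eqref{mat}, the matrix in parentheses differs from $\bS(\rho,\nabla\dot u)$ by at most $C(|\nabla u|^2+p|\nabla u|)$. Multiplying by $\dot u$ and using \eqref{korn} and \eqref{L34}, we get
\[
B'+c\|\nabla\dot u\|_{L^2}^2\le C(rA+B)B+Cp^2A .
\]
Therefore
\[
\big(t(1+t)B\big)'+ct(1+t)\|\nabla\dot u\|_{L^2}^2\le C(rA+B)\,t(1+t)B+2(1+t)B+CA .
\]
By Gronwall's inequality, \eqref{energy} and \eqref{first}, $\int_0^t\tau(1+\tau)\|\nabla\dot u\|_{L^2}^2d\tau\le C\ell(t)$. This proves \eqref{hoff}.

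Finally let $\eta=1/(8\gamma)$. Then $r^{1/2}\le C\bar\rho^{1/4}(1+t)^{-2\eta}$. The square of the integral in \eqref{Gint} is thus at most
\[
C\bar\rho^{1/4}\int_0^\infty(1+t^{-\beta})^2(1+t)^{-1-\eta}dt\int_0^T(1+t)^{1-\eta}G^2dt,
\]
and this is bounded by $C(\beta)\bar\rho^{1/4}$, in view of \eqref{hoff} and \eqref{dyad}.
\end{proof}

We can now show that the inertial part of $\nabla u$ is integrable in time. Put
\[
f=r^{k+1}\|\rho\dot u\|_{L^q},\qquad\beta_q=\frac{3(q-2)}{4q}<\frac12 .
\]

\begin{lemma}\label{linert}
On $(0,T]$,
\begin{equation}\label{Wf}
\|W\|_{L^\infty}\le Cr^{1/4}(1+t^{-1/4})G,\qquad f\le Cr(1+t^{-\beta_q})G,\qquad
\|u\|_{L^2(B_1)}\le C_T .
\end{equation}
Consequently,
\begin{equation}\label{Wint}
\int_0^T\big(\|W\|_{L^\infty}+f\big)dt\le C\bar\rho^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=3$. The Sobolev inequality bounds $\|u\|_{L^6}$ and gives
\[
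\|\nabla W\|_{L^6}\le C\|\rho\dot u\|_{L^6}\le Crt^{-1/2}G .
\]
Hence, by \eqref{ell},
\[
\|W\|_{L^\infty}\le C\|\nabla W\|_{L^2}^{1/2}\|\nabla W\|_{L^6}^{1/2}\le Cr^{3/4}t^{-1/4}G .
\]

Let $N=2$. The function $n$ has compact support, and \eqref{hoff} gives
\[
\frac d{dt}\int n\langle x\rangle dx\le\int n|u|\,dx\le C\ell(t)^{1/2}.
\]
Thus $\int n\langle x\rangle dx\le2\bar\rho^{-M}+C(1+t)^2$, while $\int n\,dx\ge\bar\rho^M/2$. By \eqref{rsize}, Lemma \ref{weight} applies with $\Theta=Cr^{-k/2}$. Taking $\varphi=u$ and using the Poincar\'e inequality, we bound $\|u\|_{L^2(B_1)}$. Taking $\varphi=\dot u$, we get
\[
\|n\dot u\|_{L^6}\le Cr^{-k}\big(B^{1/2}+\|\nabla\dot u\|_{L^2}\big).
\]
Since $\rho\ge\tilde\rho/C_T$ by \eqref{sigma}, we also have
\[
\|\tilde\rho\sigma\dot u\|_{L^6}\le C_T\tilde\rho\|\dot u\|_{H^1}
\le C_T\tilde\rho^{1/2}\big(B^{1/2}+\|\nabla\dot u\|_{L^2}\big).
\]
If $\omega(T)$ is small, it follows that
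\begin{equation}\label{L6}
\|\nabla W\|_{L^6}\le C\|\rho\dot u\|_{L^6}\le Cr^{-k}(1+t^{-1/2})G .
\end{equation}
As in \cite{LX}, we use only a small power of this growing bound. For $s\ge2$,
\[
\|W\|_{L^\infty}\le C(s)\|W\|_{L^s}^{s/(s+3)}\|\nabla W\|_{L^6}^{3/(s+3)},\qquad
\|W\|_{L^s}\le C(s)\|W\|_{L^2}^{2/s}\|\nabla W\|_{L^2}^{1-2/s}.
\]
Choose $s$ so that $\vartheta:=1/(s+3)=1/(20k+10)$. By \eqref{ell} and \eqref{rsize}, $\|W\|_{L^2}\le Cr^{-k}G$ and $\|\nabla W\|_{L^2}\le Cr^{1/2}G$. Therefore
\[
\begin{aligned}
\|W\|_{L^\infty}&\le C\|W\|_{L^2}^{2\vartheta}\|\nabla W\|_{L^6}^{3\vartheta}\|\nabla W\|_{L^2}^{1-5\vartheta}\\
&\le Cr^{1/2-5\vartheta(k+1/2)}(1+t^{-1/2})^{3\vartheta}G\le Cr^{1/4}(1+t^{-1/4})G .
\end{aligned}
\]

In both dimensions we have \eqref{L6} and $\|\rho\dot u\|_{L^2}\le G$. Interpolation between them gives the bound for $f$. Finally, \eqref{Wint} follows from \eqref{Gint}.
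\end{proof}

The next lemma is the central step. It compares the decay of the density with the growth of its H\"older norm.

\begin{lemma}\label{lkey}
On $[0,T]$,
\begin{equation}\label{hbound}
h\le2\|W\|_{L^\infty}+Cr^{1/5}p+Cf,\qquad\|\nabla u\|_{L^\infty}\le Cr^{-2/5}p+h .
\end{equation}
Moreover,
\begin{equation}\label{key}
\int_0^Th\,dt\le C\bar\rho^{1/8},\qquad\sup_{[0,T]}r^{2/5}\Lambda\le C\bar\rho^{1/15}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: H\"older bounds.} By the definition of $Y$,
\[
[\rho]_\alpha\le rY,\qquad[Q]_\alpha\le Cr^{\gamma-1}[\rho]_\alpha\le CpY,\qquad
[W]_\alpha\le C\|\rho\dot u\|_{L^q}\le CfY .
\]
Since $\mu$ and $\lambda$ are Lipschitz on $[0,\rho_*]$,
\[
[\bS_1]_\alpha\le Cr[\nabla u]_\alpha+CrY\|\nabla u\|_{L^\infty}.
\]
We apply \eqref{cz} to $V$ and $Z$ and absorb the term $Cr[\nabla u]_\alpha$. The result is
\begin{equation}\label{hold}
[\nabla u]_\alpha\le C\big(p+f+r\|\nabla u\|_{L^\infty}\big)Y,\qquad
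[\bS_1]_\alpha\le Cr\big(p+f+\|\nabla u\|_{L^\infty}\big)Y .
\end{equation}

\emph{Step 2: pointwise bounds.} We use Lemma \ref{loglem} with $a=Y^{-1/\alpha}$ and $b=r^{-\gamma}$. Then
\[
a^\alpha Y=1,\qquad b^{-N/2}\le Cp,\qquad
\log\frac ba=\frac\Lambda\alpha+\gamma\log\frac1r\le C\Lambda .
\]
By Step 1 and \eqref{dens}, $\mathcal N(Q)\le Cp$. Since $P\ge0$, we have $\osc Q\le1.03\,p$. As $1.03\,c_N<2/5$ for $N=2,3$, inequality \eqref{log2} gives
\begin{equation}\label{V}
\alpha\|V\|_{L^\infty}\le\frac25\,\frac p\nu\,\Lambda+Cp\log\frac1r .
\end{equation}
In particular $\|V\|_{L^\infty}\le Cp\Lambda\le Cr^{-2/5}p$ by \eqref{boot}. This proves the second inequality in \eqref{hbound}.

By \eqref{S1}, \eqref{hold} and $A\le C$, we have $\mathcal N(\bS_1)\le Cr(p+f+\|\nabla u\|_{L^\infty})$. So \eqref{log1} and \eqref{boot} give
\[
\|Z\|_{L^\infty}\le Cr\Lambda\|\nabla u\|_{L^\infty}+Cr(p+f)\le Cr^{1/5}p+Cr^{3/5}h+Cf .
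\]
If $C\varepsilon^{3/5}\le1/2$, the first inequality in \eqref{hbound} follows. By \eqref{ode}, $\int_0^\infty r^{1/5}p\,dt=5\nu\bar\rho^{1/5}$. Together with \eqref{Wint}, this proves the first inequality in \eqref{key}.

\emph{Step 3: growth of $\Lambda$.} If $x(t)$ and $y(t)$ are distinct particle paths, then
\[
\Big|\frac d{dt}\,\frac{\rho(x(t),t)-\rho(y(t),t)}{|x(t)-y(t)|^\alpha}\Big|
\le\alpha\|\nabla u\|_{L^\infty}[\rho]_\alpha+[\rho\dv u]_\alpha .
\]
Integrate in time and take the supremum over all pairs of paths. This shows that $[\rho]_\alpha$ is Lipschitz in $t$ and that, almost everywhere,
\[
\frac d{dt}[\rho]_\alpha\le\big(\alpha\|\nabla u\|_{L^\infty}+\|\dv u\|_{L^\infty}\big)[\rho]_\alpha+Cr[\nabla u]_\alpha .
\]
Here $\|\nabla u\|_{L^\infty}\le\|V\|_{L^\infty}+h$. By \eqref{W} and \eqref{hbound}, both $\|\dv u\|_{L^\infty}$ and $r\|\nabla u\|_{L^\infty}$ are at most $C(p+h)$. Differentiating the powers of $r$ in $Y$ contributes at most $CpY$. Hence, by \eqref{hold} and \eqref{V},
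\[
\Lambda'\le\alpha\|V\|_{L^\infty}+C(p+h+f)
\le\frac25\,\frac p\nu\,\Lambda+Cp\log\frac1r+C(h+f).
\]
Since $(r^{2/5})'=-\frac25\frac p\nu r^{2/5}$, the first term cancels in the derivative of $r^{2/5}\Lambda$. Integrating in time and using $p\,dt=-\nu\,dr/r$, we arrive at
\[
r^{2/5}\Lambda\le\bar\rho^{2/5}\Lambda(0)+C\int_0^{\bar\rho}s^{-3/5}\log\frac1s\,ds
+C\bar\rho^{2/5}\int_0^T(h+f)\,dt .
\]
By \eqref{L0}, \eqref{Wint} and Step 2, the right-hand side is at most $C\bar\rho^{1/15}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemmas \ref{lhoff} and \ref{lkey}, the three quantities in \eqref{boot2} are at most $C\bar\rho^{1/8}$, $C\bar\rho$ and $C\bar\rho^{1/15}$, respectively. The constant $C$ does not depend on $\bar\rho$, $\tilde\rho$ or $T$. So \eqref{boot2} holds once $\varepsilon$ is small.
\end{proof}

\section{A priori estimates (II): higher order estimates}\label{s4}

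The Sobolev norms played no part in closing the estimates above. They can now be bounded by a linear Gronwall argument, with constants that depend on time.

\begin{lemma}\label{lhigh}
Under the hypotheses of Proposition \ref{prop},
\begin{equation}\label{high}
\sup_{[0,T]}\|\nabla\rho\|_{L^2\cap L^q}
+\int_0^T\big(\|\nabla u\|_{H^1}^2+\|\nabla u\|_{W^{1,q}}+t\|\nabla u\|_{W^{1,q}}^2\big)dt\le C_T .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=1+\|\nabla u\|_{L^\infty}+\|\rho\dot u\|_{L^2}+\|\rho\dot u\|_{L^q}$. By \eqref{Wf} and \eqref{hbound},
\[
g\le C_T+C_T(1+t^{-1/4}+t^{-\beta_q})G .
\]
Since $\beta_q<1/2$, \eqref{hoff} implies
\begin{equation}\label{g}
\int_0^T(g+tg^2)\,dt\le C_T .
\end{equation}
Let $s\in\{2,q\}$. We differentiate \eqref{split}, use \eqref{cz} and $|\nabla\bS_1|\le Cr|\nabla^2u|+C|\nabla\rho||\nabla u|$, and absorb the first of these terms, decreasing $\varepsilon$ if necessary. This gives
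\begin{equation}\label{D2u}
\|\nabla^2u\|_{L^s}\le C\big(\|\rho\dot u\|_{L^s}+\|\nabla\rho\|_{L^s}+\||\nabla\rho||\nabla u|\|_{L^s}\big)
\le Cg\,(1+\|\nabla\rho\|_{L^s}).
\end{equation}
The differentiated continuity equation yields
\[
\frac d{dt}\|\nabla\rho\|_{L^s}\le C\|\nabla u\|_{L^\infty}\|\nabla\rho\|_{L^s}+C\|\nabla^2u\|_{L^s}
\le Cg\,(1+\|\nabla\rho\|_{L^s}).
\]
By \eqref{g}, $\|\nabla\rho\|_{L^s}\le C_T$. Then $\|\nabla u\|_{W^{1,q}}\le C_Tg$ by \eqref{D2u} and $A\le C$, and \eqref{g} controls the last two terms in \eqref{high}. Finally,
\[
\||\nabla\rho||\nabla u|\|_{L^2}\le C\|\nabla\rho\|_{L^q}\|\nabla u\|_{L^2}^{\alpha}\|\nabla^2u\|_{L^2}^{1-\alpha}.
\]
So the first inequality in \eqref{D2u} gives $\|\nabla^2u\|_{L^2}^2\le CB+C_T$, and \eqref{first} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{th1}]
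\emph{Step 1: approximate solutions.} By Lemma \ref{dense}, choose $u_{0j}\in C_c^\infty$ with $\nabla u_{0j}\to\nabla u_0$ and $\sqrt{\rho_0}u_{0j}\to\sqrt{\rho_0}u_0$ in $L^2$. By cut-off and mollification, choose $\rho_{0j}\in C_c^\infty$ with $0\le\rho_{0j}\le\bar\rho$ converging to $\rho_0$ in $L^1\cap H^1\cap W^{1,q}$, and also in $L^1(\langle x\rangle dx)$ if $N=2$. Let $\tilde\rho_j\downarrow0$. We take $\rho_{0j}$ so close to $\rho_0$, and $\tilde\rho_j$ so small, that
\[
\int\big(|\rho_{0j}-\rho_0|+\tilde\rho_j\big)|u_{0j}|^2dx\to0 .
\]
Then \eqref{data} holds for large $j$. Let $(\rho_j,u_j)$ be the solution of Lemma \ref{local} with data $(\rho_{0j}+\tilde\rho_j,u_{0j})$, and let $T_j^*$ be its maximal time.

Fix $T<\infty$ and let $j$ be so large that $\tilde\rho_j\le\omega(T)$. If $\varepsilon$ is small, \eqref{data} and \eqref{L0} show that \eqref{boot2} holds at time zero. The quantities involved are continuous in time. Hence Proposition \ref{prop} shows that \eqref{boot2} holds on every interval $[0,T']$ with $T'\le T$ and $T'<T_j^*$. On these intervals $\tilde\rho_j/C_T\le\rho_j\le\rho_*/2$, and \eqref{high} holds with a constant independent of $T'$. By Lemma \ref{local}, $T_j^*>T$. Thus all estimates of Sections \ref{s3} and \ref{s4} hold on $[0,T]$, uniformly for large $j$.

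\emph{Step 2: passage to the limit.} By \eqref{hoff} and \eqref{Wf}, $u_j$ is bounded in $L^\infty(0,T;H^1_{\rm loc})$, and also in $L^\infty(0,T;L^6)$ if $N=3$. By \eqref{dens} and \eqref{high}, $\rho_j$ is bounded in $L^\infty(0,T;W^{1,q}_{\rm loc})$. As $q>N$, the product $\rho_ju_j$ is bounded in $L^\infty(0,T;H^1_{\rm loc})$. The equations then bound $\partial_t\rho_j$ in $L^\infty(0,T;L^2_{\rm loc})$ and $\partial_t(\rho_ju_j)$ in $L^\infty(0,T;H^{-1}_{\rm loc})$. By the Aubin-Lions lemma and a diagonal argument, there is a subsequence such that, for every $T$,
\[
\begin{gathered}
\rho_j\to\rho\ \text{ locally uniformly in }\R^N\times[0,T],\qquad
\rho_ju_j\to\rho u\ \text{ in }C([0,T];L^2_{\rm loc}),\\
u_j\rightharpoonup u\ \text{ weakly-$*$ in }L^\infty(0,T;H^1_{\rm loc}).
\end{gathered}
\]
These convergences allow us to pass to the limit in every term of \eqref{ns} and in \eqref{ic}. Since $\rho_j=n_j+\tilde\rho_j\sigma_j$, Fatou's lemma and \eqref{sigma} give $\|\rho(t)\|_{L^1}\le M$. The remaining bounds in \eqref{class} follow from \eqref{hoff} and \eqref{high} by lower semicontinuity. They imply that all terms of \eqref{ns} with spatial derivatives are locally integrable. Hence so are $\rho_t$ and $(\rho u)_t$, and $(\rho,u)$ is a strong solution.

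\emph{Step 3: large time behavior.} We have $\rho\le2r\le2\bar\rho$, and therefore $\int P^sdx\le C^sMr^{\gamma s-1}$ for $1\le s<\infty$. Together with \eqref{rsize} and \eqref{hoff}, this proves \eqref{decay}.

Let $H(t)=\|\dv u-P/\nu\|_{L^\infty}$. By \eqref{flux} and lower semicontinuity, $\int_0^\infty H\,dt\le7\delta$, which is the first assertion of \eqref{sharp}. The velocity has a bi-Lipschitz flow, because $\nabla u\in L^1(0,T;L^\infty)$ for all $T$. Along a particle path on which $\rho>0$, the function $\zeta=\rho^{-\gamma}$ satisfies
\[
|\zeta'-\gamma R(\rho)/\nu|\le\gamma H\zeta .
\]
Fix $t_0$ and let $\eta=\gamma\int_{t_0}^\infty H\,dt$. For $t\ge t_0$ it follows that
\[
e^{-\eta}\frac\gamma\nu\int_{t_0}^tR(\rho)\,d\tau\le\zeta(t)
\le e^{\eta}\Big(\zeta(t_0)+\frac\gamma\nu\int_{t_0}^tR(\rho)\,d\tau\Big).
\]
Recall that $P=R(\rho)/\zeta$ and that $R(\rho)\to R(0)$ uniformly as $t\to\infty$. The left inequality, used on all such paths, gives $\limsup t\|P\|_{L^\infty}\le e^\eta\nu/\gamma$. The right inequality, used on one path, gives $\liminf t\|P\|_{L^\infty}\ge e^{-\eta}\nu/\gamma$. Letting $t_0\to\infty$ proves \eqref{sharp}.

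\emph{Step 4: uniqueness.} Let $(\rho^1,u^1)$ be the solution just constructed, and let $(\rho^2,u^2)$ be any solution in the class \eqref{class} with the same data. Let $X_i(y,t)$ be the flow of $u^i$, and put
\[
U_i=u^i\circ X_i,\qquad F_i=\nabla_yX_i=I+\int_0^t\nabla_yU_i\,d\tau,\qquad J_i=\det F_i .
\]
The continuity equation gives $\rho^i\circ X_i=\rho_0/J_i$. For $\phi\in C_c^\infty(\R^N\times[0,T))$, the function $\phi(X_i^{-1}(x,t),t)$ has compact support, is uniformly Lipschitz in $x$, and has its time derivative in $L^1(0,T;L^\infty)$. It is therefore admissible in the weak form of the momentum equation. We obtain
\[
\partial_t(\rho_0U_i)=\dv_y\Sigma_i,\qquad
\Sigma_i=J_i\Big(\bS\big(\rho_0/J_i,\nabla U_iF_i^{-1}\big)-P(\rho_0/J_i)I\Big)F_i^{-\top},
\]
with initial value $\rho_0u_0$. Here $\Sigma_i$, $\nabla U_i$ and $\sqrt{\rho_0}U_i$ belong to $L^\infty(0,T;L^2)$, and $U_i(t)\in D^1$ for a.e.\ $t$.

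Let $U=U_1-U_2$. Extend $U$ and $\Sigma_1-\Sigma_2$ by zero to $t<0$, and mollify the equation for $U$ in time. By Lemma \ref{dense}, it may then be tested with the mollification of $U$. Removing the mollification, we get for a.e.\ $t$
\begin{equation}\label{diff}
\frac12\|\sqrt{\rho_0}U(t)\|_{L^2}^2+\int_0^t\!\!\int(\Sigma_1-\Sigma_2):\nabla U\,dy\,d\tau=0 .
\end{equation}
Given a small $\eta>0$, choose $t_1>0$ so that $|F_i-I|\le\eta$ on $[0,t_1]$. Since $\mu,\lambda,P$ are locally Lipschitz, on this interval
\[
|\Sigma_1-\Sigma_2-\bS(\rho_0,\nabla U)|\le C\eta|\nabla U|+C\big(1+\|\nabla u^2\|_{L^\infty}\big)|F_1-F_2| .
\]
Put $z(t)=\int_0^t\|\nabla U\|_{L^2}^2d\tau$, so that $\|F_1-F_2\|_{L^2}^2\le tz(t)$. By Lemma \ref{dense}, \eqref{korn} applies to $U$. For small $\eta$, \eqref{diff} thus gives
\[
\|\sqrt{\rho_0}U(t)\|_{L^2}^2+z(t)\le C\int_0^t\tau\big(1+\|\nabla u^2\|_{L^\infty}^2\big)z(\tau)\,d\tau .
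\]
The coefficient of $z$ is integrable by \eqref{class}. Hence $\nabla U=0$ and $\sqrt{\rho_0}U=0$ on $[0,t_1]$. As $\rho_0\not\equiv0$, we conclude that $U=0$, so the two solutions agree on $[0,t_1]$.

The densities and momenta are continuous in time, and $\rho^1(t)\not\equiv0$ is bounded by $\rho_*/2$ for all $t$. So the argument can be restarted at the end of any interval on which the solutions agree. They therefore agree for all time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\bar\rho=\|\rho_0\|_{L^\infty}>0$. Since $[\rho_0]_\alpha\le CM$, we have $\rho_0\ge\bar\rho/2$ on a ball of radius $c\bar\rho^{1/\alpha}$. Hence
\[
C_0\ge c\bar\rho^{\gamma+N/\alpha},\qquad\|\rho_0\|_{L^1}\ge c\bar\rho^{1+N/\alpha}.
\]
Put $M'=\max\{M+1,\,2+N/\alpha\}$. By the first inequality, $\bar\rho$ is as small as we wish if $\varepsilon'\le1$ is small. Then \eqref{d1} holds with $M'$ in place of $M$, and \eqref{d2} holds. By the second inequality, so does \eqref{d3} with $M'$ in place of $M$. Theorem \ref{th1} now applies.
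\end{proof}

\end{document}
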